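# A short proof of Gorbow's theorem on untyped knowledge and truth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbow solved the knower paradoxes with a theory KT of untyped knowledge and truth. His main theorem says that every finite part of KT, and of certain extensions, holds at all sufficiently late stages of a multi-agent revision sequence. We give a self-contained proof of about a page, in which one equivalence handles the three rules of KT and its self-referential reflection axiom. The same argument shows exactly which initial evaluations work and gives the optimal number of revisions.

## 1. Previous results and what is new

Friedman and Sheard [3] introduced the truth theory FS and proved it consistent. Halbach [6] matched fragments of FS with the finite stages of Gupta–Herzberger revision. Stern [11] extended this to a necessity predicate over Kripke frames. Gorbow [1, Theorem 14 and Corollary 15] proved that KT and its extensions are locally validated by a multi-agent form of Stern's semantics, and hence are consistent.

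Gorbow's is the only proof of this theorem that I know. Numbering and comparisons refer to [1]; I have not seen the full text of the journal version [2]. His proof has three ingredients.

1. An auxiliary system BEFS, with two further axioms and a different rule, and a syntactic comparison of it with KT (Proposition 9).
2. A hierarchy of fragments $\mathsf{BEFS}_n$, and the theorem that an evaluation is an $n$-fold revision if and only if its models satisfy $\mathsf{BEFS}_n$ (Theorem 11). This carries most of the work, and is obtained by adapting the proofs of [11, Theorems 4.11 and 4.12].
3. Two lemmas on the reflection axiom (Lemmas 12 and 13), the second of which uses Theorem 11.

**The simplification.** The proof below dispenses with ingredients 1 and 2. It uses no auxiliary system, no characterization of the range of the revision operator, and no derivation inside a formal theory. Its only outside input is the soundness of first-order logic. It rests on the following equivalence, where "valid" means true in all worlds:

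> $\varphi$ is valid at one stage ⇔ "$\varphi$ is true" is valid at the next ⇔ "everyone knows $\varphi$" is valid at the next.

This gives all three rules, and it reduces the stability of the reflection axiom to one line. It also covers applications of the rules to consequences of that axiom, a case that [1] leaves implicit.

**Two strengthenings.** The proof replaces Gorbow's sufficient condition on the initial evaluation by a necessary and sufficient one. It also gives an optimal bound on the number of revisions, in which conecessitation costs nothing.

**Credit.** The semantics is Stern's and Gorbow's. Reading a modal predicate as a modal operator applied to truth goes back to Kripke [8]. Showing that the eventually true sentences are closed under the rules is the classical argument for FS [3]; see [7] for a recent use. The forward direction of Step 2 and the check in Step 4 reprove the content of Gorbow's Lemmas 13 and 12.

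## 2. Definitions and statement

The definitions are those of [1], in lighter notation.

### The theories

The language $\mathcal L_-$ consists of arithmetic, unary predicates $\mathrm{Ag}$ ("is an agent") and $U$, and a unary function symbol $u$. The language $\mathcal L$ adds unary predicates $\mathrm T,\mathrm K^1$ and a binary predicate $\mathrm K^2$. We identify expressions with their codes and a theory with its set of theorems. Write

$$T\varphi:=\mathrm T(\ulcorner\varphi\urcorner),\qquad K_a\varphi:=\mathrm K^2(\underline a,\ulcorner\varphi\urcorner),\qquad E\varphi:=\forall x\,\bigl(\mathrm{Ag}(x)\to \mathrm K^2(x,\ulcorner\varphi\urcorner)\bigr).$$

Derivations consist of sentences, and modus ponens is the only logical rule. The theory Base is Peano arithmetic with induction for all of $\mathcal L$, with the usual arithmetization of syntax.

The axioms below are universally quantified *inside* $\mathcal L$ over agents $a$ and over codes of $\mathcal L$-sentences $\varphi,\psi$, formulas $\theta(v)$ and closed terms.

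| Name | Axiom |
|---|---|
| N | $\exists x\,\mathrm{Ag}(x)$, and $\mathrm K^1(\ulcorner\varphi\urcorner)\leftrightarrow E\varphi$ |
| UK | $K_a\varphi\wedge K_a(\varphi\to\psi)\to K_a\psi$ |
| R | $\mathrm{Pr}_{\mathsf{DCB}}(\ulcorner\varphi\urcorner)\to K_a\varphi$ |
| V | $K_a\varphi\to T\varphi$ |
| UBF | $(\forall t\,K_a\theta(t))\to K_a\forall v\,\theta$, with $t$ ranging over closed arithmetical terms |
| IA | $K_aT\varphi\leftrightarrow TK_a\varphi$ |
| In⁺ | $K_aT\varphi\to K_aK_a\varphi$ |
| In⁻ | $\neg K_aT\varphi\to K_a\neg K_a\varphi$ |

The compositional truth axioms UCT are:

- $T(P(\vec t\,))\leftrightarrow P(\vec t^{\,\circ})$ for each atomic $\mathcal L_-$-formula $P$, where $\vec t$ ranges over closed arithmetical terms and $\vec t^{\,\circ}$ denotes their values;
- $T\neg\varphi\leftrightarrow\neg T\varphi$;
- $T(\varphi*\psi)\leftrightarrow(T\varphi*T\psi)$ for $*\in\{\wedge,\vee,\to\}$;
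- $T(Qv\,\theta)\leftrightarrow Qt\,T\theta(t)$ for $Q\in\{\forall,\exists\}$, where $t$ ranges over closed $\mathcal L$-terms.

The theory DCB is Base + N + UK + R. So R refers to provability in a theory of which it is itself an axiom; it is obtained by diagonalization. We use only that $\mathrm{Pr}_{\mathsf{DCB}}$ defines the set of theorems of DCB in the standard model.

The theory KT is DCB + UCT + V, closed under the rules

$$\frac{\varphi}{T\varphi}\ (\mathrm{NEC}^{\mathrm T}),\qquad \frac{\varphi}{E\varphi}\ (\mathrm{NEC}^{\mathrm K}),\qquad \frac{T\varphi}{\varphi}\ (\mathrm{CONEC}^{\mathrm T}).$$

In an extension of KT, the rules apply to all theorems of the extension. The *depth* of a derivation tree is the largest number of applications of the two NEC rules along a branch.

### The semantics

Fix a nonempty set $G\subseteq\mathbb N$ of agents. A *world* is an $\mathcal L_-$-expansion of the standard model of arithmetic in which $\mathrm{Ag}$ denotes $G$ and the symbols for syntactic operations have their intended meanings. A *frame* is a set $W$ of worlds with a binary relation $R_a$ on $W$ for each $a\in G$.

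An *evaluation* is a map $f:W\to\mathcal P(\mathbb N)$. It expands each world $w$ to an $\mathcal L$-structure $w^f$ as follows:

- $\mathrm T$ denotes $f(w)$;
- $\mathrm K^2(a,x)$ holds iff $a\in G$ and $x\in f(w')$ for all $w'$ with $wR_aw'$;
- $\mathrm K^1(x)$ holds iff $\mathrm K^2(a,x)$ holds for all $a\in G$.

The *revision* of $f$ is the evaluation $(\Gamma f)(w)=\{\varphi: w^f\models\varphi\}$. Given $f$, put $w_n=w^{\Gamma^n f}$. Write $\models_n\varphi$, read "$\varphi$ is valid at stage $n$", if $w_n\models\varphi$ for all $w\in W$. The same notation applies to sets of sentences.

### The theorem

**Theorem.** *Take a frame in which every $R_a$ is reflexive. Let $S$ be KT + UBF + IA, together with In⁺ if every $R_a$ is transitive, and with In⁻ if every $R_a$ is Euclidean. For any evaluation $f$, the following are equivalent.*

*(i) $\models_0\mathsf{DCB}$.*

*(ii) If $\varphi$ has an $S$-derivation of depth at most $d$, then $\models_n\varphi$ for all $n>d$.*

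*(iii) For every finite set $\Phi$ of theorems of $S$, there is $m$ such that $\models_n\Phi$ for all $n\ge m$.*

*These conditions hold whenever every $f(w)$ contains DCB and is closed under modus ponens.*

Gorbow's Theorem 14 asserts (iii) when every $f(w)$ is the set of theorems of a recursively enumerable extension of DCB. Its parts (a), (b) and (c) are the cases of reflexive frames, reflexive transitive frames, and reflexive transitive Euclidean frames. All three are contained in the statement above.

## 3. The proof

For a sentence $\varphi$ and a set $X\subseteq W$, put

$$[\varphi]_n=\{w: w_n\models\varphi\},\qquad \Box_aX=\{w: \text{every } w' \text{ with } wR_aw' \text{ lies in } X\}.$$

The definitions of $\Gamma$ and $w^f$ say that, for all $n\geq 0$ and $a\in G$,

$$[T\varphi]_{n+1}=[\varphi]_n,\qquad [K_a\varphi]_n=\Box_a[T\varphi]_n,\qquad\text{and hence}\qquad [K_a\varphi]_{n+1}=\Box_a[\varphi]_n. \tag{1}$$

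Reflexivity gives $\Box_aX\subseteq X$, so $\Box_aX=W$ if and only if $X=W$. Since $G$ is nonempty, (1) yields

$$\models_n\varphi\quad\Longleftrightarrow\quad\models_{n+1}T\varphi\quad\Longleftrightarrow\quad\models_{n+1}E\varphi. \tag{2}$$

All our structures are standard. An internally quantified axiom therefore holds in one of them exactly when all its instances for actual agents, formulas and terms do.

**Step 1. For any $f$, every axiom of $S$ except possibly R is valid at every stage $n+1$.**

Base and N hold at all stages, including stage 0, by standardness, $G\neq\emptyset$ and the definition of $\mathrm K^1$.

In $w_{n+1}$, the predicate $\mathrm T$ denotes the set of sentences true in $w_n$. The two structures have the same $\mathcal L_-$-reduct, and every element is named by a numeral. So UCT holds in $w_{n+1}$, because it states Tarski's truth clauses for $w_n$.

For the remaining axioms, fix $a\in G$ and put

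$$\Box=\Box_a,\qquad X=[\varphi]_n,\qquad Y=[\psi]_n,\qquad X_t=[\theta(t)]_n,\qquad Z=[T\varphi]_n.$$

Then $[K_a\varphi]_n=\Box Z$ and $[\forall v\,\theta]_n=\bigcap_tX_t$. By (1), validity at stage $n+1$ translates as follows, with complements taken in $W$.

| Axiom | Translation | Reason |
|---|---|---|
| UK | $\Box X\cap\Box(X^c\cup Y)\subseteq\Box Y$ | definition of $\Box$ |
| UBF | $\bigcap_t\Box X_t\subseteq\Box\bigcap_tX_t$ | definition of $\Box$ |
| IA | $\Box Z=\Box Z$ | identity |
| V | $\Box X\subseteq X$ | $R_a$ is reflexive |
| In⁺ | $\Box Z\subseteq\Box\Box Z$ | $R_a$ is transitive |
| In⁻ | $(\Box Z)^c\subseteq\Box\bigl((\Box Z)^c\bigr)$ | $R_a$ is Euclidean |

For the last row, suppose $wR_az$ with $z\notin Z$. If $wR_aw'$, the Euclidean property gives $w'R_az$, so $w'\notin\Box Z$.

**Step 2. Validity of DCB does not depend on the stage.**

Using in turn Step 1, the meaning of R, and (2), we get

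$$\models_{n+1}\mathsf{DCB}\iff\ \models_{n+1}\mathrm R\iff\ \models_{n+1}E\varphi\ \text{ for all }\varphi\in\mathsf{DCB}\iff\ \models_n\mathsf{DCB}. \tag{3}$$

**Step 3. Conditions (i)–(iii) are equivalent.**

Assume (i). By Step 1 and (3), all axioms of $S$ are valid at all stages $n>0$. Modus ponens preserves validity at each stage. By (2), if the premise of a NEC rule is valid at all stages $n>d$, then its conclusion is valid at all stages $n>d+1$. Also by (2), if $T\varphi$ is valid at all stages $n>d$, then so is $\varphi$. Induction on derivations gives (ii).

For (ii) ⇒ (iii), choose a derivation of each member of $\Phi$ and take $m$ larger than all their depths.

If (iii) holds, then R is valid at some stage $n+1$. Applying (3) repeatedly gives (i).

**Step 4. The sufficient condition.**

Suppose every $f(w)$ contains DCB and is closed under modus ponens. What an agent knows in $w_0$ is an intersection of such sets, so it has both properties too. This says that R and UK hold in $w_0$. Base and N also hold there, so (i) follows. ∎

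**Corollary** (Gorbow). *KT + UBF + IA + In⁺ + In⁻ is consistent, and each finite set of its theorems has a standard model.*

*Proof.* Take one agent and one world $w$, related to itself, and let $f(w)$ be the set of all sentences. The relation is reflexive, transitive and Euclidean. The set $f(w)$ contains DCB and is closed under modus ponens. Apply (iii). ∎

## 4. Two by-products

Neither remark is needed for the proof. Let $\nu$ be the axiom $\forall\varphi\,(T\neg\varphi\leftrightarrow\neg T\varphi)$.

**The bound in (ii) is optimal for every evaluation that Gorbow allows.** Let $W$ be nonempty, and let each $f(w)$ be a recursively enumerable extension of DCB. By the Gödel–Rosser theorem [4, 10], every recursively enumerable extension of Peano arithmetic is inconsistent or incomplete. In either case $\nu$ is false in $w_0$. The sentence $T\cdots T\nu$, with $d$ prefixed occurrences of $T$, has a derivation of depth $d$. By (1) it is false in every $w_d$. So "$n>d$" cannot be replaced by "$n\geq d$" for any $d$.

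**KT does not admit necessitation for common knowledge.** Whether it does is left open at the end of [1, §4]. Let $C\varphi$ be Gorbow's fixed-point formula saying that $\varphi$ is common knowledge among all agents. Its defining property gives

$$\mathsf{DCB}\vdash C\varphi\leftrightarrow (E\varphi\wedge EC\varphi).$$

Use the frame and evaluation of the Corollary. There DCB is valid at every stage, so (2) gives

$$\models_{n+1}C\varphi\quad\Longleftrightarrow\quad\models_n\varphi\ \text{ and }\ \models_nC\varphi.$$

If KT proved $C\nu$, then $C\nu$ would be valid at some positive stage. Descending by this equivalence would give $\models_0\nu$. But $\nu$ is false at stage 0, where $\mathrm T$ holds of every sentence.

Thus KT proves $\nu$ but not $C\nu$, and the same is true after adding UBF, IA, In⁺ and In⁻. The obstruction is akin to McGee's $\omega$-inconsistency theorem [9]; see also [5, Ch. 14].

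## References

1. P. Gorbow, *A genuinely untyped solution to the knower paradoxes*, arXiv:2304.10285 (2023).
2. P. Gorbow, *A genuinely untyped explanation of common belief and knowledge*, journal version of [1], Cambridge University Press, published online 25 February 2025.
3. H. Friedman and M. Sheard, *An axiomatic approach to self-referential truth*, Annals of Pure and Applied Logic 33 (1987), 1–21.
4. K. Gödel, *Über formal unentscheidbare Sätze der Principia Mathematica und verwandter Systeme I*, Monatshefte für Mathematik und Physik 38 (1931), 173–198.
5. V. Halbach, *Axiomatic Theories of Truth*, revised edition, Cambridge University Press, 2014.
6. V. Halbach, *A system of complete and consistent truth*, Notre Dame Journal of Formal Logic 35 (1994), 311–327.
7. D. Hayashi and G. E. Leigh, *A Friedman–Sheard-style theory for classical realisability*, arXiv:2503.22319 (2025).
8. S. Kripke, *Outline of a theory of truth*, Journal of Philosophy 72 (1975), 690–716.
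9. V. McGee, *How truthlike can a predicate be? A negative result*, Journal of Philosophical Logic 14 (1985), 399–410.
10. J. B. Rosser, *Extensions of some theorems of Gödel and Church*, Journal of Symbolic Logic 1 (1936), 87–91.
11. J. Stern, *Modality and axiomatic theories of truth I: Friedman–Sheard*, Review of Symbolic Logic 7 (2014), 273–298.
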